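\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Ulas's theorem on cubic norm equations]{A short proof of Ulas's theorem on Diophantine equations involving cubic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be a pure cubic extension of fields of characteristic 0, and let $g\in k[t]$ have degree at most 6 and constant term 1. Ulas proved that the variety
\begin{equation*}
N_{K/k}(X)=g(t)
\end{equation*}
is $k$-unirational for all $g$ outside an explicit family of codimension 3. We give a short proof, which can be checked by hand and uses no result on cubic surfaces. It consists of completing a cube, expanding one norm and comparing degrees. We also recover Ulas's results on quartics, on irreducible quintics, and on the sextics $t^6+a_4t^4+a_1t+a_0$ for an arbitrary cubic extension.
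\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k$ be a field of characteristic 0, let $K=k(\alpha)$ be a cubic extension and let $f\in k[t]$ be non-zero. We consider the threefold
\begin{equation*}
\cS_f:\;N_{K/k}(X)=f(t),\qquad X=X_1+\alpha X_2+\alpha^2X_3,
\end{equation*}
and call a point of $\cS_f$ {\it non-trivial} if $f(t)\neq0$ there. When $K/k$ is cyclic and $f$ is a separable sextic, $\cS_f$ is an affine model of a Ch\^atelet threefold. V\'arilly-Alvarado and Viray \cite[Problem 6.2]{VV} asked whether, over a number field, such a variety is unirational as soon as it has a rational point. For pure cubic extensions Ulas \cite[Theorem 2.1]{Ulas} obtained a positive answer, apart from an explicit family of polynomials. The aim of this note is to simplify the proof of his theorem. The only earlier proof known to us is the original one.

That proof follows a method which Ulas attributes to Mestre. One substitutes for $X$ a quadratic polynomial in $t$ with undetermined coefficients, and solves four equations so that the remaining equation for $t$ is linear. Its two coefficients are polynomials of degrees 15 and 18 in a parameter $u$, which are not written out in \cite{Ulas}. The hypothesis of the theorem comes from computing when the first of them vanishes identically. The resulting rational curve then gives unirationality by a theorem of Colliot-Th\'el\`ene and Salberger on singular cubic surfaces \cite[Proposition 1.3]{CS}.

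We keep the idea of a quadratic substitution, and the curve we reach is essentially that of Ulas. However, we need neither the computation nor the theorem on cubic surfaces. We write the sextic as a cube plus a polynomial of degree at most 3, a device used by Mestre in \cite[\S2.2]{Mes} to construct elliptic curves of large rank. The cube cancels against a term of the norm form, and only two equations are left to solve. The coefficient which must not vanish is then a sum of three terms of different degrees in $u$, and the hypothesis of the theorem says exactly that one of the three is non-zero. Finally, we pass from the curve to the whole threefold by the standard parametrization $Y\mapsto Y^3/N_{K/k}(Y)$ of the norm one torus. This also makes the dominant map explicit.

The note is organized as follows. In Section \ref{sec2} we prove Ulas's theorem and deduce its consequences for polynomials of degrees 4, 5 and 6. In Section \ref{sec3} we give a short proof of his result on arbitrary cubic extensions \cite[Theorem 3.1]{Ulas}.

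\section{Parametric solutions of $N_{K/k}(X)=f(t)$ for a pure cubic extension and $\deg f\leq 6$}\label{sec2}

We write $N$ for $N_{K/k}$, and keep this notation after any extension of scalars. Over an algebraic closure $\bar k$ we have $K\otimes_k\bar k\simeq\bar k^3$, and $N$ becomes the product of the three coordinates. Thus $\cS_f$ becomes the hypersurface $x_1x_2x_3=f(t)$, which is irreducible.

We first note that it is enough to find one rational curve on which $t$ is not constant. Here $K/k$ may be any cubic extension.

\begin{lem}\label{curve}
Suppose that $N(\xi)=f(\phi)$ for some $\xi\in K(u)$ and $\phi\in k(u)\setminus k$. Then
\begin{equation*}
(u,Y)\longmapsto (X,t)=\left(\xi(u)\frac{Y^3}{N(Y)},\;\phi(u)\right),\qquad Y=Y_1+\alpha Y_2+\alpha^2Y_3,
\end{equation*}
is a dominant rational map $\mathbb{A}^1\times\mathbb{P}^2\dashrightarrow\cS_f$. In particular, $\cS_f$ is $k$-unirational.
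\end{lem}

\begin{proof}
The element $Y^3/N(Y)$ has norm 1 and is homogeneous of degree 0, so the map is well defined. For all but finitely many $t_0\in\bar k$ we have $f(t_0)\neq0$ and $t_0=\phi(u_0)$, where $u_0\in\bar k$ is not a pole of $\xi$. If $(X,t_0)\in\cS_f(\bar k)$, then $X/\xi(u_0)=(w_1,w_2,w_3)$ with $w_1w_2w_3=1$. Choose cube roots $y_1,y_2$ of $w_1,w_2$ and put $Y=(y_1,y_2,1/(y_1y_2))$. Then $(u_0,Y)$ maps to $(X,t_0)$. Hence the image contains a dense open subset of $\cS_f$.
\end{proof}

We can now prove the main result, which is \cite[Theorem 2.1]{Ulas}.

\begin{thm}[Ulas]\label{main}
Let $k$ have characteristic 0, let $b\in k$ be a non-cube and let $K=k(\alpha)$ with $\alpha^3=-b$. If the coefficients of $g(t)=1+c_1t+\dots+c_6t^6\in k[t]$ satisfy
\begin{equation}\label{except}
(c_2,c_4,c_5)\neq\left(\frac{5c_1^2}{12},\;-\frac{c_1(5c_1^3-72c_3)}{144},\;-\frac{c_1^2(c_1^3-12c_3)}{144}\right),
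\end{equation}
then $\cS_g$ is $k$-unirational.
\end{thm}

\begin{proof}
Put $g^*(t)=t^6g(1/t)$, $v=c_1/6$ and $F(t)=g^*(t-v)$. The map $(X,t)\mapsto(X/(t-v)^2,1/(t-v))$ is birational from $\cS_F$ to $\cS_g$, so we may work with $\cS_F$. Since $F$ is a monic sextic with no term in $t^5$, we can complete the cube:
\begin{equation*}
F(t)=(t^2+p)^3+e(t),\qquad p\in k,\quad e(t)=e_3t^3+e_2t^2+e_1t+e_0\in k[t].
\end{equation*}
If $p=e_1=e_2=0$, then
\begin{equation}\label{special}
g^*(t)=(t+v)^6+e_3(t+v)^3+e_0,
\end{equation}
so $c_3=20v^3+e_3$ and $(c_2,c_4,c_5)=(15v^2,\,15v^4+3e_3v,\,6v^5+3e_3v^2)$. With $e_3=c_3-20v^3$ and $v=c_1/6$, this is the triple excluded by (\ref{except}). Hence $p,e_1,e_2$ are not all zero.

Let $u$ be an indeterminate, and put $\beta=u\alpha$ and $m=\beta^3=-bu^3$. The conjugates of $\beta$ are the elements $\zeta\beta$ with $\zeta^3=1$, so
\begin{equation*}
N(x+y\beta+z\beta^{-1})=x^3+my^3+z^3/m-3xyz.
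\end{equation*}
We apply this to $P(t)=(t^2+p)+(t+s)\beta+z\beta^{-1}$, where $s,z\in k(u)$. The cube $(t^2+p)^3$ cancels, and we get
\begin{align*}
N(P(t))-F(t)&=m(t+s)^3+z^3/m-3z(t^2+p)(t+s)-e(t)\\
&=(m-3z-e_3)t^3+\bigl(3(m-z)s-e_2\bigr)t^2+At+B,
\end{align*}
where
\begin{equation*}
A=3ms^2-e_1-3pz,\qquad B=z^3/m+ms^3-3pzs-e_0.
\end{equation*}
The terms in $t^3$ and $t^2$ vanish when we take
\begin{equation*}
z=\frac{m-e_3}{3},\qquad s=\frac{e_2}{2m+e_3}.
\end{equation*}

It remains to compare degrees in $u$, the degree of a fraction being that of its numerator minus that of its denominator. Both $m$ and $z$ have degree 3, and $s$ is zero or has degree $-3$. The three terms of $A$ are $e_2^2$, $e_1$ and $p$ multiplied by functions of degrees $-3$, $0$ and $3$ respectively. They cannot cancel, so $A\neq0$ and $\deg A\leq3$. The first term of $B$ has degree 6 and the others have degree at most 0, so $\deg B=6$. Therefore $\phi=-B/A$ is not constant. Since $N(P(\phi))=F(\phi)$, Lemma \ref{curve} finishes the proof.
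\end{proof}

\begin{rem}\label{flex}
As $e_3$ and $e_0$ vary in (\ref{special}), the pair $(c_3,c_6)$ takes every value. So (\ref{except}) fails exactly when $g^*$ has the form (\ref{special}). This has a geometric meaning. Our choice of $z$ puts the point at infinity $(1:1:0)$ on the cubic curve
\begin{equation*}
my^3-3z(t^2+p)y+z^3/m=e(t)
\end{equation*}
in the $(t,y)$-plane. The tangent at this point is $y=t+s$, and it meets the curve again at $t=\phi$. The excluded polynomials are those for which the point is a flex, so that the classical tangent construction yields nothing new. As in \cite{Ulas}, we do not settle this case in general.
\end{rem}

The form (\ref{special}) also shortens the deduction of the consequences drawn in \cite{Ulas}. In particular, the exceptional quartics do not require a second curve.

\begin{cor}\label{cor}
Let $K/k$ be a pure cubic extension in characteristic 0, and suppose that $\cS_f$ has a non-trivial $k$-rational point. Then $\cS_f$ is $k$-unirational in each of the following cases:
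\begin{enumerate}
\item[(i)] $\deg f=4$;
\item[(ii)] $f$ is irreducible of degree 5;
\item[(iii)] $\deg f=6$ and $y^6f(x/y)$ is not $\operatorname{GL}_2(k)$-equivalent to a form in $x^3,y^3$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(X_0,t_0)$ be the given point and put $g(t)=f(t+t_0)/f(t_0)$. Then $(X,t)\mapsto(X_0X,t+t_0)$ is an isomorphism $\cS_g\to\cS_f$. By Theorem \ref{main} and Remark \ref{flex} we may assume that $g^*(t)=G((t+v)^3)$ with $G\in k[t]$ monic and quadratic. This is impossible in case (iii).

In cases (i) and (ii), 0 is a root of $g^*$ of multiplicity 2 and 1 respectively. Hence $v\neq0$, and $v^3$ is a root of $G$ of the same multiplicity. Put
\begin{equation*}
h(t)=(1+vt)^3-v^3t^3=1+3vt+3v^2t^2.
\end{equation*}
In case (ii) we find that $h$ divides $g$, a contradiction. In case (i) we find that $g=h^2$. Theorem \ref{main} applies to $h$, because $3v^2\neq5(3v)^2/12$. The map $(X,t)\mapsto(X^2,t)$ from $\cS_h$ to $\cS_g$ has finite fibers and is therefore dominant. So $\cS_g$ is $k$-unirational.
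\end{proof}

If $f$ is a monic sextic, we can apply Theorem \ref{main} directly with $g^*=f$. It is then enough that no translate of $f$ be a polynomial in $t^3$. The hypothesis of \cite[Corollary 2.5]{Ulas} is worded with affine substitutions for every sextic, but the proof there first makes $f$ monic by moving the given point to infinity. In (iii) we have stated the hypothesis in a form which this step preserves.

\section{Parametric solutions of $N_{K/k}(X)=t^6+a_4t^4+a_1t+a_0$ for an arbitrary cubic extension}\label{sec3}

We now drop the assumption that $K/k$ is pure. Following \cite{Ulas}, we substitute for $X$ the sum of $t^2$ and an element independent of $t$. This element has to lie on a conic, which we parametrize by the inverses of the elements of trace zero.

\begin{thm}[Ulas]
Let $K/k$ be a cubic extension in characteristic 0. If $f(t)=t^6+a_4t^4+a_1t+a_0\in k[t]$ and $a_1a_4\neq0$, then $\cS_f$ is $k$-unirational.
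\end{thm}

\begin{proof}
For $W$ of trace zero we have $N(x+W)=x^3+\sigma x+n$, where $\sigma$ and $n$ are forms in $W$ of degrees 2 and 3. Thus $j=n^2/\sigma^3$ is a rational function on the projective line of such $W$. It is not constant: over $\bar k$ it takes the value 0 at $(1,-1,0)$ and the value $-4/27$ at $(1,1,-2)$.

Take $W=\omega_1+u\omega_2$, where $\omega_1,\omega_2$ is a basis of the trace zero subspace of $K$, and put $\lambda=a_4n/\sigma\in k(u)$. Then
\begin{equation*}
N\left(t^2+\frac{\lambda}{W}\right)=\frac{N(\lambda+t^2W)}{n}=\frac{\lambda^3+\lambda\sigma t^4+nt^6}{n}=t^6+a_4t^4+a_4^3j.
\end{equation*}
This equals $f(t)$ for $t=(a_4^3j-a_0)/a_1\in k(u)\setminus k$, and Lemma \ref{curve} applies.
\end{proof}

\end{document}
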